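\documentclass[10pt]{amsart}

\title[The girth of $D(k,q)$ in odd characteristic]{The girth of the Lazebnik--Ustimenko graphs in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bF}{\bar{\mathbb{F}}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
The graphs $D(k,q)$ of Lazebnik and Ustimenko have girth at least $2\lceil k/2\rceil+4$, and a conjecture going back to 1995 predicts equality for $q\geq 4$.
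When $q$ is odd and not prime, we prove the conjecture for all $k\equiv 3 \pmod 4$ and show that, for every $k$, the girth exceeds the predicted value by at most $4$.
For every odd $q\geq 5$, primes included, we show that the girth is $k+O(k^{2/3})$.
This determines the asymptotic growth of the girth in odd characteristic.
The short cycles come from three-term recurrences, which we construct by solving a Lang equation on the Jacobian of a hyperelliptic curve and by folding continued fractions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For each integer $k\geq 2$ and prime power $q$, Lazebnik and Ustimenko \cite{LU} constructed a $q$-regular bipartite graph $D(k,q)$ on $2q^k$ vertices and proved that
\begin{equation}\label{eqn:lower}
\girth D(k,q)\geq 2\lceil k/2\rceil+4 .
\end{equation}
Lazebnik, Ustimenko and Woldar \cite{LUW} used the components of these graphs to obtain their lower bound for the number of edges in a graph without short cycles.
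To know the true strength of that construction, one must know how far \eqref{eqn:lower} is from the truth when $q$ is fixed and $k$ grows.
The following prediction was made for odd $k$ by F\"uredi, Lazebnik, Seress, Ustimenko and Woldar \cite{FLSUW}, and is stated for all $k$ in the survey \cite{LW}.
\begin{quotation}
{\it Conjecture. For every prime power $q\geq 4$, equality holds in \eqref{eqn:lower}.}
\end{quotation}

In this paper we determine the asymptotic girth for all odd $q\geq 5$.
If $q$ is odd and not prime, we show in Theorem~\ref{thm:nonprime} that
\begin{equation}\label{eqn:intro1}
\girth D(k,q)\leq 4\lceil (k+5)/4\rceil \qquad\text{for all } k\geq 2.
\end{equation}
For such $q$, this proves the conjecture whenever $k\equiv 3\pmod 4$, and gives the girth to within $4$ otherwise.
For arbitrary odd $q\geq 5$, we show in Theorem~\ref{thm:all} that
\begin{equation}\label{eqn:intro2}
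\girth D(k,q)=k+O(k^{2/3}).
\end{equation}
We do not prove the conjecture in full.
The bound \eqref{eqn:intro1} is larger than the predicted value by $2$ when $k\equiv 1,2\pmod 4$ and by $4$ when $k\equiv 0\pmod 4$, and over prime fields we obtain only \eqref{eqn:intro2}.

Let $p$ be the characteristic of $\FF_q$.
The conjecture was proved in \cite{FLSUW} when $(k+5)/2$ divides $q-1$, and by Cheng, Chen and Tang \cite{CCT1,CCT2} when $(k+5)/2$ is a power of $p$ times a divisor of $q-1$.
Xu, Cheng and Tang \cite{XCT} obtained more cases by a doubling construction, and Zhang, Cheng, Tang and Xu \cite{ZCTX} treated $k=2(p^i+1)p^j-4$ for odd $p$.
For fixed $q$, these results concern a set of $k$ of density zero.
The general upper bound in \cite{XCT} has the form $\min(T_q,2)\,k+O(1)$, for an explicit constant $T_q>1$.
A proof of the conjecture in characteristic $2$ has recently been given in \cite{char2}, and for that reason we consider only odd $q$.

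To produce a short cycle in $D(k,q)$, one needs a short product of elementary $2\times 2$ matrices over $\FF_q[s]$ that is congruent to the identity modulo a high power of $s$.
The difficulty is that every factor must be nontrivial, while the number of factors is much larger than $q$.
We separate this requirement into two parts.
The first is to find a \emph{chain}, by which we mean a solution to a three-term recurrence whose partial quotients all have degree one.
The second is to find a line in a certain plane that the chain avoids.
If the chain is defined over $\FF_p$ and $q>p$, then any line not defined over $\FF_p$ will serve.

Periodic three-term recurrences arise from line bundles on hyperelliptic curves \cite{vMM}, provided that a whole sequence of translates of the line bundle avoids the theta divisor.
A vanishing lemma of Drinfeld \cite{Drinfeld,Mumford} guarantees this for certain solutions of a Lang equation on the Jacobian, for all translates at once and with no hypothesis on the size of the field.
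Such a solution is not rational over $\FF_p$.
The main step in the proof of \eqref{eqn:intro1} is to pass to a double cover and make a modification at one point, which restores rationality and preserves the vanishing.

When $q=p$, the chain obtained in this way may meet every line.
For \eqref{eqn:intro2} we therefore build chains that meet at most four lines, using the folding of continued fractions due to Mend\`es France and Shallit \cite{MF,Shallit}.
Folding was applied by Niederreiter \cite{Nied} to Zaremba's problem for powers of $2$.
Here it has to be interrupted regularly, to keep the number of lines small.

\bigskip

The paper is arranged in five sections.
Section~\ref{sec:defs} recalls the graphs and expresses their closed walks in terms of matrices.
Chains are defined in Section~\ref{sec:chains}, where we explain how a chain that avoids a line gives a product of elementary matrices.
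In Section~\ref{sec:periodic} we construct periodic chains over $\FF_p$ of every even period; this is Theorem~\ref{thm:chain}.
Section~\ref{sec:folding}, which is independent of Section~\ref{sec:periodic}, contains the folding construction.
Both constructions are applied to the girth in Section~\ref{sec:girth}.

\section{Recollections and definitions}\label{sec:defs}

Throughout, $q$ is a power of an odd prime $p$.

\subsection{The graphs}

We use the presentation of $D(k,q)$ found in \cite{Tar}, which also contains a short proof of \eqref{eqn:lower}.
The vertex set consists of two copies of $\FF_q^k$, whose elements are called points and lines.
A point $\pi=(\pi_1,\dots,\pi_k)$ is adjacent to a line $\lambda=(\lambda_1,\dots,\lambda_k)$ if, for $2\leq j\leq k$,
\begin{equation}\label{eqn:adj}
\pi_j+\lambda_j=
\begin{cases}
\pi_1\lambda_{j-1} & j=2,3,\\
\pi_{j-2}\lambda_1 & j\geq 4,\ j\equiv 0,1 \pmod 4,\\
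\pi_1\lambda_{j-2} & j\geq 4,\ j\equiv 2,3 \pmod 4.
\end{cases}
\end{equation}
The system is triangular, so each vertex has exactly one neighbour with a given first coordinate.

\subsection{Reduced words}

Let $s$ be an indeterminate. For $a,b\in\FF_q$ set
\[
x(a)=\begin{pmatrix}1&as\\0&1\end{pmatrix},
\qquad
y(b)=\begin{pmatrix}1&0\\bs&1\end{pmatrix}.
\]
A \emph{reduced word} is a product of these matrices in which the letters $x$ and $y$ alternate and all arguments are nonzero.
Its \emph{length} is the number of factors.
The diagonal entries of a word are even polynomials in $s$, and the other two entries are odd.

The next lemma is a matrix form of the description of walks in \cite{CCT1,XCT}.
See \cite{BT} for a related use of Bruhat--Tits quotients in the study of the spectrum of $D(k,q)$.

\begin{lemma}\label{lem:walk}
Let $w$ be a reduced word of even length $L>0$.
Suppose that the first row of $w$ is congruent to $(1,0)$ modulo $s^{\lfloor (k+5)/2\rfloor}$ and that the second row is congruent to $(0,1)$ modulo $s^{\lfloor (k+4)/2\rfloor}$.
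Then $\girth D(k,q)\leq L$.
\end{lemma}

\begin{proof}
To an edge $(\pi,\lambda)$ attach the two sequences
\begin{align*}
(\xi_0,\xi_1,\xi_2,\dots)&=(1,\pi_1,\lambda_2,\pi_3,\lambda_5,\pi_7,\lambda_9,\dots),\\
(\eta_0,\eta_1,\eta_2,\dots)&=(1,\lambda_1,\pi_2,\lambda_4,\pi_6,\lambda_8,\pi_{10},\dots).
\end{align*}
Here $\xi_r$ is defined for $r<\lfloor (k+5)/2\rfloor$ and $\eta_r$ for $r<\lfloor (k+4)/2\rfloor$.
These sequences contain $\pi_1$, $\lambda_1$ and at least one of $\pi_j$, $\lambda_j$ for every $j$, so by \eqref{eqn:adj} they determine the edge.

Let $x(a)$ act on edges by keeping the line and adding $a$ to the first coordinate of the point.
By \eqref{eqn:adj}, this adds $a\xi_{r-1}$ to $\xi_r$ for odd $r$, adds $a\eta_{r-1}$ to $\eta_r$ for even $r>0$, and leaves the other terms unchanged.
Let $y(b)$ act by keeping the point and adding $b$ to the first coordinate of the line; the effect is the same with the parities exchanged and $b$ in place of $a$.
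These are exactly the effects of right multiplication by $x(a)$ and $y(b)$ on the coefficients of
\[
\begin{pmatrix}
\xi_0+\xi_2s^2+\cdots & \xi_1s+\xi_3s^3+\cdots\\
\eta_1s+\eta_3s^3+\cdots & \eta_0+\eta_2s^2+\cdots
\end{pmatrix}.
\]

Start from the edge $e_0=(0,0)$, which corresponds to the identity matrix, and apply the letters of $w$ in order to obtain edges $e_1,\dots,e_L$.
The congruences say that $e_L=e_0$.
Since $w$ is reduced, consecutive edges are distinct and share, alternately, a line and a point.
They are therefore the edges of a walk $v_0,\dots,v_{L+1}$ without backtracking.
As $L$ is even and the graph is bipartite, $v_L=v_0$, so there is a cycle of length at most $L$.
\end{proof}

\section{Chains}\label{sec:chains}

Reduced words are hard to construct directly.
In this section we introduce a more flexible notion and show how to return from it to reduced words.
Let $F$ be a field and $t$ an indeterminate.

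\begin{definition}\label{def:chain}
Let $M$ be a free $F[t]$-module of rank two.
A \emph{chain} in $M$ is a sequence $(\varphi_i)$, indexed by an interval of $\ZZ$, such that any two consecutive terms form a basis of $M$ and any three consecutive terms satisfy
\begin{equation}\label{eqn:rec}
\varphi_{i+1}=(\alpha_it+\beta_i)\varphi_i+\delta_i\varphi_{i-1},
\qquad \alpha_i,\delta_i\in F^\times,\ \beta_i\in F.
\end{equation}
The \emph{direction} of $\varphi_i$ is the one-dimensional subspace of $M/tM$ spanned by its image.
\end{definition}

Note that a chain read backwards is again a chain.

Suppose that $(e,f)$ is a basis of $M/tM$ and that $Fe$ is not the direction of any term of the chain.
Set $V_i=F\varphi_i+F\varphi_{i+1}$, so that reduction modulo $t$ is an isomorphism $V_i\to M/tM$.
Let $A_i$ be the element of $V_i$ that reduces to $e$, and let $B_i$ be the scalar multiple of $\varphi_i$ whose reduction lies in $f+Fe$.
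Then $(A_i,B_i)$ is a basis of $V_i$ over $F$, and hence of $M$ over $F[t]$.

\begin{lemma}\label{lem:refine}
Whenever the terms are defined, there are $a_i,b_i\in F^\times$ such that
\[
B_{i+1}=B_i+a_iA_i,\qquad A_{i+1}=A_i+b_itB_{i+1}.
\]
\end{lemma}

\begin{proof}
The difference $B_{i+1}-B_i$ is a nonzero element of $V_i$ that reduces into $Fe$, which gives the first relation.
By \eqref{eqn:rec}, we have $V_i+V_{i+1}=V_i\oplus Ft\varphi_{i+1}$.
It follows that the kernel of reduction on this space is $FtB_{i+1}$, and that $V_i\cap V_{i+1}=F\varphi_{i+1}$.
The difference $A_{i+1}-A_i$ lies in that kernel.
If it were zero, then $A_i$ would lie in $F\varphi_{i+1}$, and $Fe$ would be the direction of $\varphi_{i+1}$.
\end{proof}

Now take $F=\FF_q$ and extend scalars to $\FF_q[s]$, with $t=s^2$.
Lemma~\ref{lem:refine} becomes
\begin{equation}\label{eqn:refine}
(A_i,sB_{i+1})=(A_i,sB_i)\,x(a_i),
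\qquad
(A_{i+1},sB_{i+1})=(A_i,sB_{i+1})\,y(b_i).
\end{equation}
Thus a chain that misses a direction gives a reduced word.
For chains with only two directions, this is essentially the doubling construction of \cite[\S 4]{XCT}.

\section{Periodic chains over the prime field}\label{sec:periodic}

Fix an integer $n\geq 1$.
In this section we construct a chain over $\FF_p$ of period $2n$ whose monodromy is congruent to the identity modulo $t^n$.
We first build it over $\bF$, and then descend it in Section~\ref{ssec:descent}.

\subsection{Drinfeld's vanishing lemma}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $\FF_p$, and let $K$ be its function field over $\bF$.
Points and divisors are always taken over $\bF$, and $L(E)\subset K$ denotes the Riemann--Roch space of a divisor $E$.
Write $\sigma$ for the automorphism of $K$ that fixes $\FF_p(C)$ and raises constants to the $p$-th power, and also for the induced action on divisors.

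We use Lang's theorem \cite{Lang} in two forms.
For the Jacobian of $C$, it says that $\sigma-1$ is surjective on divisor classes of degree zero.
For general linear groups, it says that a bijective $\sigma$-semilinear operator on a finite-dimensional $\bF$-vector space has a basis of fixed vectors.

The following lemma is due to Drinfeld; see \cite{Drinfeld,Mumford} and \cite[\S 5]{Anderson}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:drinfeld}
Let $X$ and $Y$ be points in different $\sigma$-orbits, and let $E$ be a divisor of degree $g-1$ with $\sigma E-E\sim X-Y$.
Then $L(E)=0$.
\end{lemma}

\begin{proof}
Write $\sigma E=E+X-Y+\dv f$, and define a semilinear bijection $\tau:K\to K$ by $\tau(h)=f\sigma(h)$.
Then $\tau L(E+Z)\subseteq L(E+X+\sigma Z)$ for every divisor $Z$.
Suppose that $h\in L(E)$ is nonzero.
The $j+1$ functions $h,\tau h,\dots,\tau^jh$ lie in
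\[
L(E+X+\sigma X+\cdots+\sigma^{j-1}X),
\]
which has dimension $j$ for large $j$ by the Riemann--Roch theorem.
They are therefore dependent, so the $\tau^ih$ span a nonzero, finite-dimensional, $\tau$-stable space.
By Lang's theorem, there is a function $h_0\neq 0$ with $f\sigma(h_0)=h_0$.
The divisor $E'=E+\dv h_0$ then satisfies $\sigma E'-E'=X-Y$.
Summing multiplicities over the orbit of $X$ gives $0=1$, a contradiction.
\end{proof}

\subsection{The curve}

The set of squares in $\FF_p$, with $0$ included, is not stable under subtraction of $4$.
So we may choose a nonsquare $c_0\in\FF_p$ such that $c_0+4$ is a square, possibly zero.
Choose also a nonsquare $d\in\FF_p$, and set $c=c_0d^{-n}$.

From now on, $C$ is the curve with function field $\FF_p(u,z)$, where
\begin{equation}\label{eqn:curve}
(z-1)^2=cu^nz.
\end{equation}
The discriminant of this quadratic equation in $z$ is $\Delta=cu^n(cu^n+4)$.
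Every root of $cu^n+4$ has multiplicity a power of $p$, which is odd, so $C$ is a geometrically connected double cover of the $u$-line.
We record the fibres over three points.
\begin{enumerate}
\item
Since $\Delta$ has even degree and leading coefficient $c^2$, there are two rational points $\infty_+$ and $\infty_-$ over $u=\infty$.
From $z+z^{-1}=2+cu^n$ we see that, with a suitable labelling, $\dv z=n\infty_--n\infty_+$.
\item
The place $u=0$ is ramified if $n$ is odd.
It is inert if $n$ is even, because $4c$ is then a nonsquare.
\item
The place $u=d$ is inert or ramified, because $\Delta(d)=c_0(c_0+4)$ is a nonsquare or zero.
\end{enumerate}
Consequently
\[
\dv u=O+O'-\infty_+-\infty_-,
\qquad
\dv(u-d)=P+P'-\infty_+-\infty_-,
\]
where $\sigma$ exchanges $O$ with $O'$ and $P$ with $P'$.
We allow $O=O'$ and $P=P'$.

By Lang's theorem, and because $\infty_+$ is rational, there are a divisor $D$ of degree $g-1$ and a function $f\in K^\times$ such that
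\begin{equation}\label{eqn:lang}
\sigma D=D+P-O'+\dv f.
\end{equation}

\begin{lemma}\label{lem:four}
Let $E=D+\epsilon O+\epsilon'P+R$, where $\epsilon,\epsilon'\in\{0,1\}$ and $R$ is supported on $\{\infty_+,\infty_-\}$.
If $\deg E=g-1$, then $L(E)=0$.
\end{lemma}

\begin{proof}
By \eqref{eqn:lang},
\[
\sigma E-E\sim P-O'+\epsilon(O'-O)+\epsilon'(P'-P).
\]
The right side has the form $X-Y$ with $X\in\{P,P'\}$ and $Y\in\{O,O'\}$, so Lemma~\ref{lem:drinfeld} applies.
\end{proof}

\subsection{A module on a double cover}

Let $K'=K(t)$, where $t^2=u$.
Since $u$ has simple poles, this is a quadratic extension of $K$, ramified at $\infty_+$ and $\infty_-$.
Extend $\sigma$ to $K'$ by $\sigma(t)=t$.
Fix $\theta\in\bF$ with $\theta^2=d$, so that $\sigma(\theta)=-\theta$.

For a divisor $E$, let $\Gamma(E)$ be the space of $h\in K$ such that $\dv h+E$ is effective away from $\infty_\pm$, together with $0$.
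Set
\[
\cM(E)=\Gamma(E)\oplus t\,\Gamma(E+O)\subset K'.
\]

\begin{lemma}\label{lem:stable}
The space $\cM(E)$ is stable under multiplication by $t$, by $z^{\pm1}$ and by $\nu=(z-1)/t^n$.
\end{lemma}

\begin{proof}
Stability under $t$ follows from $u\,\Gamma(E+O)=\Gamma(E-O')\subseteq\Gamma(E)$, and $z$ is a unit away from $\infty_\pm$.
By \eqref{eqn:curve}, $\nu^2=cz$.
If $n$ is even, then $\nu$ lies in $K$ and is also a unit away from $\infty_\pm$.
If $n$ is odd, then $O=O'$ and $\nu=tr$ with $r\in K$ and $r^2=cz/u$.
Away from $\infty_\pm$ we then have $\dv r=-O$ and $\dv(ur)=O$, so $\nu$ exchanges the two summands of $\cM(E)$.
\end{proof}

Our chain will lie in
\[
N=\cM(D+P)\cap(t-\theta)^{-1}\cM(D),
\]
which is stable under $t$, $z^{\pm1}$ and $\nu$ by Lemma~\ref{lem:stable}.
To describe $N$ concretely, let $h+th'\in\cM(D+P)$, with $h,h'\in K$.
Then
\[
(t-\theta)(h+th')=(t-\theta)(h-\theta h')+(u-d)h'.
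\]
This element lies in $\cM(D+P)$, and $u-d$ vanishes at $P$.
Hence $h+th'$ lies in $N$ if and only if
\begin{equation}\label{eqn:cond}
\ord_P(h-\theta h')\geq-\ord_PD.
\end{equation}
This is a single linear condition on $\cM(D+P)$.

Let $v_\pm$ be the valuation of $K'$ above $\infty_\pm$, normalized by $v_\pm(t)=-1$.
Define
\[
\deg_\pm\varphi=-v_\pm(\varphi)-2\ord_{\infty_\pm}D,
\]
and let $N(i,j)$ be the space of $\varphi\in N$ with $\deg_+\varphi\leq i$ and $\deg_-\varphi\leq j$.

\begin{lemma}\label{lem:dim}
If $i+j\geq 0$, then $\dim N(i,j)=i+j$.
\end{lemma}

\begin{proof}
Set $R_{i,j}=\lfloor i/2\rfloor\infty_++\lfloor j/2\rfloor\infty_-$.
The valuations $v_\pm$ are even on $K^\times$ and odd on $tK^\times$.
So $N(i,j)$ consists of the $h+th'$ that satisfy \eqref{eqn:cond} and
\[
h\in L(D+P+R_{i,j}),\qquad h'\in L(D+O+P+R_{i-1,j-1}).
\]

Suppose first that $i+j=0$.
If $i$ is even, then $\deg R_{i,j}=0$ and $\deg R_{i-1,j-1}=-2$.
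Lemma~\ref{lem:four} gives $h'=0$.
Then \eqref{eqn:cond} gives $h\in L(D+R_{i,j})$, so $h=0$ by the same lemma.
If $i$ is odd, then $R_{i,j}$ and $R_{i-1,j-1}$ both have degree $-1$.
Lemma~\ref{lem:four} gives $h=0$.
Then \eqref{eqn:cond} gives $h'\in L(D+O+R_{i-1,j-1})$, so $h'=0$.
Thus $N(i,-i)=0$ for all $i$.

Increasing $i$ or $j$ by one increases the dimension by at most one, so $\dim N(i,j)\leq i+j$.
On the other hand, $\deg R_{i,j}+\deg R_{i-1,j-1}=i+j-2$, and Riemann's inequality gives
\[
\dim N(i,j)\geq(1+\deg R_{i,j})+(2+\deg R_{i-1,j-1})-1=i+j. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:geometric}
For each $i\in\ZZ$, let $\varphi_i$ be any generator of $N(i,1-i)$.
Then $N$ is free of rank two over $\bF[t]$, and $(\varphi_i)_{i\in\ZZ}$ is a chain in $N$.
Moreover, $z\varphi_i\in\bF^\times\varphi_{i+2n}$ and $(z-1)N\subseteq t^nN$.
\end{proposition}

\begin{proof}
Since $N(i-1,1-i)=N(i,-i)=0$, we have $\deg_+\varphi_i=i$ and $\deg_-\varphi_i=1-i$.
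The three-dimensional space $N(i+1,2-i)$ contains $\varphi_{i-1}$, $\varphi_i$, $t\varphi_i$ and $\varphi_{i+1}$.
The first three have distinct values of $\deg_+$, so they form a basis, and
\[
\varphi_{i+1}=\alpha_it\varphi_i+\beta_i\varphi_i+\delta_i\varphi_{i-1}
\]
for unique constants $\alpha_i,\beta_i,\delta_i$.
Comparing $\deg_+$ shows that $\alpha_i\neq0$.
If $\delta_i$ were zero, then the right side would have $\deg_-$ equal to $2-i$, whereas $\deg_-\varphi_{i+1}=-i$.
This proves \eqref{eqn:rec}.

For $i+j>0$, the $\varphi_r$ with $1-j\leq r\leq i$ are independent, so they form a basis of $N(i,j)$.
Hence the $\varphi_r$ span $N$, and by \eqref{eqn:rec} any two consecutive terms generate $N$ over $\bF[t]$.
The rank of $N$ is not one, because $N$ is stable under $z$, and $z\notin\bF(t)$ since $v_+(z)\neq v_-(z)$.
So any two consecutive terms form a basis.

Finally, multiplication by $z$ preserves $N$ and changes $(\deg_+,\deg_-)$ by $(2n,-2n)$, while $z-1=t^n\nu$ and $\nu N\subseteq N$.
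\end{proof}

\subsection{Descent}\label{ssec:descent}

Equation \eqref{eqn:lang} says that Frobenius moves the class of $D$ by $P-O'$.
The module $N$ was chosen so that the functions $t$ and $t+\theta$ compensate for this.
Define a semilinear bijection $\rho:K'\to K'$ by
\[
\rho(\varphi)=\frac{t+\theta}{t}\,f\,\sigma(\varphi).
\]
It commutes with multiplication by $t$ and by $z$.

\begin{lemma}\label{lem:descent}
The map $\rho$ preserves each $N(i,j)$.
\end{lemma}

\begin{proof}
Set $\rho_0(\varphi)=t^{-1}f\sigma(\varphi)$.
By \eqref{eqn:lang}, for any divisor $Z$ we have
\[
f\sigma(\Gamma(D+Z))=\Gamma(D+P-O'+\sigma Z).
\]
Since $u^{-1}\Gamma(E)=\Gamma(E+O+O')$, it follows that
\begin{align*}
\rho_0\,\cM(D+Z)&=t\,u^{-1}\Gamma(D+P-O'+\sigma Z)\oplus\Gamma(D+P+\sigma Z)\\
&=\cM(D+P+\sigma Z).
\end{align*}
In particular, $\rho_0\cM(D)=\cM(D+P)$, and
\[
\rho_0\cM(D+P)=\cM(D+P+P')=(t^2-\theta^2)^{-1}\cM(D).
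\]
As $\sigma(t-\theta)=t+\theta$, we obtain
\[
\rho_0N=(t^2-\theta^2)^{-1}\cM(D)\cap(t+\theta)^{-1}\cM(D+P)=(t+\theta)^{-1}N.
\]
Thus $\rho N=N$.
The points $\infty_\pm$ are rational, so $\sigma$ preserves $v_\pm$, and $v_\pm(f)=0$ by \eqref{eqn:lang}.
Also $v_\pm((t+\theta)/t)=0$.
Therefore $\rho$ preserves $\deg_+$ and $\deg_-$.
\end{proof}

\begin{theorem}\label{thm:chain}
For every $n\geq1$ there are a free $\FF_p[t]$-module $M$ of rank two, a chain $(\varphi_i)_{i\in\ZZ}$ in $M$ and an automorphism $z$ of $M$ such that
\[
(z-1)M\subseteq t^nM
\qquad\text{and}\qquad
z\varphi_i\in\FF_p^\times\varphi_{i+2n}\quad\text{for all } i.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent} and Lang's theorem, we may choose the generators $\varphi_i$ in Proposition~\ref{prop:geometric} to be fixed by $\rho$.
The constants in \eqref{eqn:rec}, and the constant relating $z\varphi_i$ to $\varphi_{i+2n}$, are uniquely determined.
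Applying $\rho$ shows that they lie in $\FF_p$.
Hence $M=\FF_p[t]\varphi_0\oplus\FF_p[t]\varphi_1$ contains the chain and is preserved by $z^{\pm1}$.
The congruence follows from $M\cap t^nN=t^nM$.
\end{proof}

\section{Folding}\label{sec:folding}

In this section $q\geq5$, and all chains and words are over $\FF_q$.
We construct reduced words of length $2\mu$ and trace $2+s^{2\mu}$, for a set of integers $\mu$ with small gaps.

\subsection{Nilpotent chains}

Identify $\wedge^2M$ with $\FF_q[t]$, so that consecutive terms of a chain in $M$ have wedge product in $\FF_q^\times$.

\begin{definition}
Let $m\geq1$.
A chain $\varphi_0,\dots,\varphi_{m+1}$ is \emph{nilpotent of size $m$} if $\varphi_0\wedge\varphi_{m+1}\in\FF_q^\times t^m$.
An odd integer $m$ is \emph{good} if there is a reduced word $x(c_1)y(c_2)\cdots x(c_m)$ whose upper right entry lies in $\FF_q^\times s^m$.
\end{definition}

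The two ends of a nilpotent chain have the same direction, which we denote by $\infty$.
Given a basis $(e_\infty,e_0)$ of $M/tM$ with $e_\infty$ in that direction, we label the line spanned by $e_0+ae_\infty$ by $a\in\FF_q$.
The next lemma is a version of the folding lemma \cite{MF,Shallit} that keeps track of directions.

\begin{lemma}\label{lem:fold}
If there is a nilpotent chain of size $m$ with directions in $\{\infty,0,1,\dots,r\}$, then there is one of size $2m$ with directions in $\{\infty,0,1,\dots,r+1\}$.
\end{lemma}

\begin{proof}
Set $\omega=\varphi_{m+1}$, and define an automorphism of $M$ by $T\varphi=\varphi+\kappa(\varphi\wedge\omega)\omega$, with $\kappa\in\FF_q^\times$.
It fixes the direction $\infty$ and translates the other labels, and we choose $\kappa$ so that the translation is by $1$.
Consider the sequence
\[
\varphi_0,\dots,\varphi_m,\ T\varphi_m,\dots,T\varphi_0 .
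\]
Both halves satisfy \eqref{eqn:rec}, so only the two triples at the junction need to be checked.
We have $T\varphi_m=\varphi_m+\kappa'\omega$ with $\kappa'\in\FF_q^\times$, and $T\omega=\omega$.
Hence
\[
\frac{T\varphi_m-\varphi_m}{\kappa'}
=(\alpha_mt+\beta_m)\varphi_m+\delta_m\varphi_{m-1}
=(\alpha_mt+\beta_m)T\varphi_m+\delta_mT\varphi_{m-1},
\]
which gives both relations.
So the sequence is a chain, and its directions are as claimed.
It is nilpotent of size $2m$ because $\varphi_0\wedge T\varphi_0=\kappa(\varphi_0\wedge\omega)^2$.
\end{proof}

\begin{proposition}\label{prop:good}
If $m$ is good, then so are $2m+1$, $4m+1$ and $8m+1$.
Consequently, every odd positive integer without three consecutive zeros in its binary expansion is good.
\end{proposition}

\begin{proof}
Let $w=x(c_1)y(c_2)\cdots x(c_m)$ show that $m$ is good, and rename its variable $t$.
Take a basis $(\psi_1,\psi_0)$ of $M$ and set $\psi_{i+1}=c_it\psi_i+\psi_{i-1}$ for $1\leq i\leq m$.
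Then $(\psi_m,\psi_{m+1})=(\psi_1,\psi_0)w$, so $\psi_0\wedge\psi_{m+1}=w_{12}\,\psi_0\wedge\psi_1$.
This is a nilpotent chain of size $m$ with two directions, which we label $\infty$ and $0$.

Let $m'\in\{m,2m,4m\}$.
Applying Lemma~\ref{lem:fold} at most twice gives a nilpotent chain of size $m'$ with at most four directions.
Since $q+1>4$, it misses a direction, and \eqref{eqn:refine} gives
\[
(A_{m'},sB_{m'+1})=(A_0,sB_0)\,w',
\qquad w'=x(a_0)y(b_0)\cdots x(a_{m'}).
\]
The word $w'$ is reduced of length $2m'+1$.
Taking the wedge product of $B_0$ with the second component, we find
\[
w'_{12}\,B_0\wedge A_0=s\,B_0\wedge B_{m'+1}\in\FF_q^\times s^{2m'+1}.
\]
As $B_0\wedge A_0\in\FF_q^\times$, the integer $2m'+1$ is good.

The last assertion follows because $1$ is good and the three operations append $1$, $01$ and $001$ to a binary expansion.
\end{proof}

\subsection{Substitution}

Proposition~\ref{prop:good} misses long intervals of integers.
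To fill them, we show that lengths can be multiplied.

\begin{lemma}\label{lem:subst}
If $m_1$ and $m_2$ are good and $\mu=(m_1+1)(m_2+1)$, then there is a reduced word of length $2\mu$ with trace $2+s^{2\mu}$.
\end{lemma}

\begin{proof}
Let $w$ show that $m$ is good, with $w_{12}=\gamma s^m$.
Let $v_2$ be the second standard column vector and set $v_1=wv_2$, so that $v_1\wedge v_2=\gamma s^m$.
For any column vector $v$,
\[
y(b)v=v+bs(v\wedge v_2)v_2,
\qquad
wy(a)w^{-1}v=v+as(v\wedge v_1)v_1.
\]
In the basis $(v_1,v_2)$ of $\FF_q(s)^2$, the matrices of $wy(-a/\gamma)w^{-1}$ and $y(b/\gamma)$ are therefore $x(a)$ and $y(b)$, with $s$ replaced by $s^{m+1}$.

Given a reduced word $W=\prod_{i=1}^Lx(a_i)y(b_i)$, set
\[
W'=\prod_{i=1}^L w\,y(-a_i/\gamma)\,w^{-1}\,y(b_i/\gamma).
\]
Both $w$ and $w^{-1}$ are reduced words that begin and end with the letter $x$.
So $W'$ is reduced, begins with $x$ and has length $2L(m+1)$.
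It is conjugate to $W(s^{m+1})$, so its trace is $(\Tr W)(s^{m+1})$.
Apply this operation, first with $m_1$ and then with $m_2$, to $x(1)y(1)$, whose trace is $2+s^2$.
\end{proof}

The proof of the next lemma follows Hall's method for sums and products of Cantor sets \cite{Hall}.

\begin{lemma}\label{lem:product}
For every real number $X\geq24$, there are good integers $m_1$ and $m_2$ with
\[
X\leq(m_1+1)(m_2+1)\leq X+O(\sqrt X),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $J$ be the set of integers $j\geq2$ with no digit $0$ in base $4$.
For $j\in J$, both $2j+1$ and $4j+3$ are good by Proposition~\ref{prop:good}.
Call a pair $(j,j')$ of elements of $J$ \emph{balanced} if neither exceeds six times the other, and set
\[
I(j,j')=\bigl[(j+\tfrac13)(j'+\tfrac13),\ (j+1)(j'+1)\bigr].
\]
Let $U$ be the union of these intervals over all balanced pairs.

We claim that $4U\subseteq U$.
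Let $(j,j')$ be balanced, with $j\leq j'$.
For $i=4j+1,4j+2,4j+3$, the pair $(i,j')$ is balanced.
The left endpoint of $I(4j+1,j')$ and the right endpoint of $I(4j+3,j')$ are those of $4I(j,j')$.
Moreover, $I(i,j')$ meets $I(i+1,j')$, because
\[
(i+1)(j'+1)-(i+\tfrac43)(j'+\tfrac13)=\tfrac13(2i-j')+\tfrac59>0.
\]
So the three intervals cover $4I(j,j')$, proving the claim.

Now $[6,12]\subseteq I(2,2)\cup I(2,3)$.
Hence, for some $\epsilon\in\{0,1\}$, the number $X/2^{2+\epsilon}$ lies in $I(j,j')$ for a balanced pair.
Both $j$ and $j'$ are then $O(\sqrt X)$, and so is the length of $I(j,j')$.
Take $m_1+1=2^{1+\epsilon}(j+1)$ and $m_2+1=2(j'+1)$.
\end{proof}

\section{Application to the girth}\label{sec:girth}

We now combine Lemma~\ref{lem:walk} with the constructions of Sections~\ref{sec:periodic} and~\ref{sec:folding}.

\subsection{Fields that are not prime}

\begin{theorem}\label{thm:nonprime}
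Let $q$ be an odd prime power that is not prime.
Then, for every $k\geq2$,
\[
2\lceil k/2\rceil+4\leq\girth D(k,q)\leq4\lceil(k+5)/4\rceil.
\]
In particular, $\girth D(k,q)=k+5$ whenever $k\equiv3\pmod4$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{eqn:lower}.
Set $n=\lceil(k+5)/4\rceil$, take $M$, $(\varphi_i)$ and $z$ from Theorem~\ref{thm:chain}, and extend scalars to $\FF_q$.
Every direction of the chain is defined over $\FF_p$, so at most $p+1$ of the $q+1$ directions occur.
We may therefore define $A_i$ and $B_i$ as in Section~\ref{sec:chains}.

The automorphism $z$ is the identity modulo $t$, and it carries $V_0$ to $V_{2n}$ and $\FF_q\varphi_0$ to $\FF_q\varphi_{2n}$.
Hence $zA_0=A_{2n}$ and $zB_0=B_{2n}$.
By \eqref{eqn:refine},
\[
(zA_0,s\,zB_0)=(A_0,sB_0)\,w,
\qquad
w=\prod_{i=0}^{2n-1}x(a_i)y(b_i),
\]
and $w$ is a reduced word of length $4n$.
If $G$ is the matrix of $z$ in the basis $(A_0,B_0)$, then $G\equiv1\pmod{t^n}$ and
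\[
w=\begin{pmatrix}G_{11}&sG_{12}\\ s^{-1}G_{21}&G_{22}\end{pmatrix}.
\]
So the first row of $w$ is $(1,0)$ modulo $s^{2n}$, and the second is $(0,1)$ modulo $s^{2n-1}$.
Since $k\leq4n-5$, Lemma~\ref{lem:walk} gives $\girth D(k,q)\leq4n$.
\end{proof}

\begin{remark}
The hypothesis $q>p$ was used only to find a direction missed by the chain.
We do not know whether the chain in Theorem~\ref{thm:chain} can always be chosen to miss a direction defined over $\FF_p$ when $p\geq5$.
If so, Theorem~\ref{thm:nonprime} would hold for those prime fields as well.
\end{remark}

\subsection{Arbitrary fields of odd order}

\begin{theorem}\label{thm:all}
Let $q\geq5$ be an odd prime power.
Then
\[
\girth D(k,q)=k+O(k^{2/3})\qquad\text{as } k\to\infty,
\]
where the implied constant depends only on the characteristic $p$.
\end{theorem}

\begin{proof}
By \eqref{eqn:lower}, only the upper bound is needed.
Let $r$ be the power of $p$ with $k^{1/3}\leq r<pk^{1/3}$, and set
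\[
X=\frac{k+5}{2(r-1)}.
\]
Then $X=O(k^{2/3})$, and $X\geq24$ for large $k$.
Lemmas~\ref{lem:product} and~\ref{lem:subst} provide an integer $\mu$ with $X\leq\mu\leq X+O(\sqrt X)$ and a reduced word $W$ of length $2\mu$ with trace $2+s^{2\mu}$.
Since $\det W=1$, the Cayley--Hamilton theorem gives $(W-1)^2=s^{2\mu}W$.
As $r$ is a power of the odd prime $p$,
\[
W^r-1=(W-1)^r=s^{\mu(r-1)}\,W^{(r-1)/2}(W-1).
\]
Now $W^r$ is a reduced word of length $2\mu r$, and $\mu(r-1)\geq(k+5)/2$.
By Lemma~\ref{lem:walk},
\[
\girth D(k,q)\leq2\mu r\leq k+5+2X+O(r\sqrt X)=k+O(k^{2/3}). \qedhere
\]
\end{proof}

\subsection{The connected components}

For odd $q$, the graph $D(k,q)$ has exactly $q^{\lfloor(k+2)/4\rfloor-1}$ connected components, all isomorphic to one graph $CD(k,q)$ \cite{LUW2}.
Our results show that the constant $4/3$, which follows from \cite{LUW} as a lower bound, is the true one for this family.

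\begin{corollary}
Fix an odd prime power $q\geq5$, and let $v_k$ be the number of vertices of $CD(k,q)$.
Then
\[
\lim_{k\to\infty}\frac{\girth CD(k,q)}{\log_qv_k}=\frac43 .
\]
If $q$ is not prime, then $\girth CD(k,q)=\frac43\log_qv_k+O(1)$.
\end{corollary}

\begin{proof}
We have $\log_qv_k=\frac34k+O(1)$, and $CD(k,q)$ has the same girth as $D(k,q)$.
Apply Theorems~\ref{thm:all} and~\ref{thm:nonprime}.
\end{proof}

\end{document}
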